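\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Expanders of the harmonic map flow coming out of measurable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every measurable $0$-homogeneous map from $\R^n$, $n\geq3$, to a closed connected Riemannian manifold is the initial value of an energy minimizing expander of the harmonic map flow. The singular set has codimension at least three. The initial map is attained almost everywhere, and uniformly if it is continuous. If the target is simply connected, an almost everywhere continuous map is attained at each of its points of continuity, and this fails for all other targets. The main tool is a pseudolocality theorem for minimizing expanders. Smooth expanders always exist as well, but in general none of them attains the initial map uniformly, even if this map is smooth and homotopic to a constant.
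\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\geq3$ and let $N$ be a closed connected Riemannian manifold of positive dimension, isometrically embedded in $\R^m$ with any codimension. This paper is concerned with the harmonic map flow
\begin{equation}\label{flow}
\partial_tu=\Delta u+A(u)(\nabla u,\nabla u)\quad\text{on }\R^n\times(0,\infty),\qquad u|_{t=0}=u_0,
\end{equation}
where $A$ is the second fundamental form of $N$. The map $u_0:\R^n\to N$ will be $0$-homogeneous, and we identify such maps with maps defined on $\Sp$. The problem is then unchanged by parabolic dilations, and one looks for solutions of the form $u(x,t)=U(x/\sqrt t)$. The profile $U$, called an expander, has to solve
\begin{equation}\label{static}
\T U:=\Delta_fU+A(U)(\nabla U,\nabla U)=0,\qquad \Delta_f:=\Delta+\nabla f\cdot\nabla,\qquad f:=\frac{|x|^2}{4}+\frac n2,
\end{equation}
and the initial condition becomes $U(r\theta)\to u_0(\theta)$ as $r\to\infty$. We call $U\in H^1_{loc}(\R^n,N)$ a \emph{minimizing expander} if, on each ball, it minimizes $\int|\nabla U|^2e^f$ among $N$-valued maps with the same trace. Such a map is a weak solution of \eqref{static}.

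Expanders describe how the flow leaves a conical singularity, so one would like to know which cones admit one. Deruelle and Lamm \cite[Theorem 1.1]{DL} found a weak expander when $N$ is a hypersurface and $u_0$ is Lipschitz on $\Sp$ and homotopic to a constant. Its singular set is compact and has finite $\mathcal H^{n-2}$ measure, and $|U-u_0|+|\nabla U|=O(|x|^{-1})$ at infinity. Our main result is that all cones admit one. In the statement, $K$ is a set of directions along which we ask the expander to inherit the regularity of $u_0$.

\begin{theo}\label{main}
Let $u_0:\Sp\to N$ be measurable. Let $K\subset\Sp$ be a closed set, possibly empty, for which one of the following holds:
\begin{enumerate}
\item[(H1)] $u_0$ is continuous at every point of $K$, and $u_0|_K$ extends to a continuous map $\Sp\to N$;
\item[(H2)] $u_0$ is continuous at $\mathcal H^{n-1}$-almost every point of $K$, and $N$ is simply connected.
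\end{enumerate}
Then there is a minimizing expander $U$ with the following properties.
\begin{enumerate}[(i)]
\item $U$ is smooth off a closed set of locally finite $\mathcal H^{n-3}$ measure. Under (H1) this set is compact.
\item $U(r\theta)\to u_0(\theta)$ as $r\to\infty$ for almost every $\theta\in\Sp$. In particular $u(t)\to u_0$ in $L^p_{loc}(\R^n)$ as $t\to0$, for all $p<\infty$.
\item Let $\theta_0\in K$ be a point of continuity of $u_0$. Then $U$ is smooth on a set $\{r\theta: r>R,\ |\theta-\theta_0|<\rho\}$, and $U(r\theta)\to u_0(\theta_0)$ as $(r,\theta)\to(\infty,\theta_0)$. Moreover, on a set of this form,
\begin{align*}
|U-u_0|+|\nabla U|&\leq Cr^{-\alpha}&&\text{if $u_0$ is $C^{0,\alpha}$ near $\theta_0$, $0<\alpha\leq1$,}\\
|U-u_0|&\leq Cr^{-2}&&\text{if $u_0$ is $C^2$ near $\theta_0$.}
\end{align*}
\item If $u_0$ is Lipschitz on $\Sp$, then $u(t)\to u_0$ in $H^1_{loc}(\R^n)$, and for all $\zeta\in C_c^\infty(\R^n)$ and $t>0$,
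\[
\int|\nabla u(t)|^2\zeta^2+\int_0^t\!\!\int|\partial_tu|^2\zeta^2\leq\int|\nabla u_0|^2\zeta^2+4\int_0^t\!\!\int|\nabla u|^2|\nabla\zeta|^2<\infty .
\]
\end{enumerate}
\end{theo}

For $K=\emptyset$, condition (H1) is void. Existence therefore requires nothing of $N$, and nothing of $u_0$ beyond measurability. For $K=\Sp$, (H1) says that $u_0$ is continuous. If $u_0$ is Lipschitz, this case gives the existence theorem of \cite{DL} without the assumptions on the embedding and on the homotopy class, and with a singular set of one dimension less. The rate $r^{-2}$ settles a point left open at the end of \cite[Section 6]{DL}. Finally, (H2) with $K=\Sp$ covers all Riemann integrable maps into simply connected targets. Examples are piecewise smooth maps into $\mathbb S^2$ with jumps of any size, whose energy is locally infinite.

If only (ii) is required, the singular set can be removed.

\begin{theo}\label{smooth}
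Let $u_0:\Sp\to N$ be measurable, $p\in N$ and $\varepsilon>0$. There is a minimizing expander $U\in C^\infty(\R^n,N)$ which satisfies (ii), $|U(0)-p|\leq\varepsilon$ and $\sup|\nabla U|\leq\varepsilon$. If $u_0$ is Lipschitz, then $|U-u_0|+|\nabla U|=O(r^{-1})$, locally uniformly on an open set of directions of full measure.
\end{theo}

Thus each cone has infinitely many smooth expanders. The next result shows that some natural strengthenings of these two theorems are false.

\begin{theo}\label{sharp}\leavevmode
\begin{enumerate}[(a)]
\item If $\pi_1(N)\neq0$, there is an almost everywhere continuous $u_0$ for which no map satisfies both (i) and (iii) with $K=\Sp$.
\item If $\pi_2(N)\neq0$, there is an almost everywhere continuous $u_0$ for which every map satisfying (iii) with $K=\Sp$ has a singular set of positive $\mathcal H^{n-3}$ measure.
\item If $\pi_l(N)\neq0$ for some $3\leq l\leq n-1$, there is a smooth map $u_0:\Sp\to N$, homotopic to a constant, such that no smooth expander converges to $u_0$ uniformly at infinity. This applies to $N=\mathbb S^2$ for every $n\geq4$.
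\end{enumerate}
\end{theo}

Two questions are not decided here. The first is whether, for simply connected $N$ and arbitrary measurable $u_0$, one can have (ii) together with (iii) at all points of continuity at once. The second is whether an example as in (c) exists for $n=3$ and $N=\mathbb S^2$. For the analogous problem on the ball, smooth solutions have recently been announced in \cite{TZZ}.

We now comment on the proof of Theorem \ref{main}. We approximate $u_0$ by maps of finite energy, and solve the problem for these by minimizing on large balls. This auxiliary step follows Ilmanen's construction of expanders of the mean curvature flow \cite{Ilm}. The energies of the approximating maps are unbounded in general, so the limit could forget its initial value. What prevents this is Theorem \ref{pseudo}, a pseudolocality statement in the spirit of Perelman \cite{Per}. A minimizing expander which starts close to a slowly varying approximate solution in some ball stays close to it for a definite time, whatever the initial map does elsewhere. The only global information needed is a polynomial bound for the energy. Under (H2) this bound follows from minimality, by an argument of Hardt, Kinderlehrer and Lin \cite{HKL}. Under (H1) it is proved together with the regularity at infinity.

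Where $u_0$ has large oscillation, its caloric extension is not an approximate solution. We build one by superposing oscillations along geodesics, at rapidly increasing frequencies. The distance to $u_0$ then behaves like a Riesz product, and Kakutani's square root argument \cite{Kak} shows that it tends to zero. This construction is modelled on martingales in manifolds, see \cite{Ken}. It is also related to the lacunary cascade used by Coiculescu and Palasek \cite{CP} to prove non-uniqueness for the Navier--Stokes equations.

Apart from \cite{DL}, the earlier existence results rely on symmetry, smallness or convexity. Equivariant expanders were studied by Germain and Rupflin \cite{GR} and by Biernat and Bizo\'n \cite{BB}. Small data are covered by Wang's theory in $BMO$ \cite{Wang} and by Geng, Wang and Yu \cite{GWY}. Deruelle \cite{Der} treated smooth data and non-positively curved targets. The closest recent work is that of Li \cite{Li}, who constructs expanders with values in a regular ball or a closed hemisphere. He uses their minimizing property, and observes that data of class $H^1$ can be allowed in that setting.

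The paper is organized as follows. Section \ref{sec-prelim} contains the monotonicity formula and the local regularity theory. Section \ref{sec-energy} proves two a priori energy estimates. Section \ref{sec-approx} constructs the first approximation, and Section \ref{sec-pseudo} proves pseudolocality. Theorems \ref{main} and \ref{smooth} are proved in Section \ref{sec-proof}, and Theorem \ref{sharp} in Section \ref{sec-sharp}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and known results}
We write $r=|x|$, $B_R=B(0,R)$ and $Q_\rho(x,t)=B(x,\rho)\times(t-\rho^2,t]$. To maps $U,W$ on $\R^n$ we always associate $u(x,t)=U(x/\sqrt t)$ and $w(x,t)=W(x/\sqrt t)$. The nearest point projection onto $N$ is denoted by $\Pi$. We extend $A$ to a smooth compactly supported field of symmetric bilinear maps on $\R^m$. Then $\T W$ is defined for every smooth $W:\R^n\to\R^m$, and
\begin{equation}\label{eq-w}
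(\partial_t-\Delta)w=A(w)(\nabla w,\nabla w)-t^{-1}(\T W)(x/\sqrt t).
\end{equation}

Let $k_t$ be the heat kernel. For a bounded $0$-homogeneous $\phi$ we set $P\phi=k_1*\phi$. Then $(k_t*\phi)(x)=P\phi(x/\sqrt t)$ and $\Delta_fP\phi=0$. If $\phi$ is scalar, $|P\phi|$ and $|\nabla P\phi|$ are at most $\sup|\phi|$. If $\phi$ is Lipschitz on $\Sp$, then $|\phi(x)-\phi(y)|\leq C|x-y|/|x|$, and so
\begin{equation}\label{caloric}
|P\phi-\phi|+|\nabla P\phi|\leq C(\phi)/r.
\end{equation}

Minimizers of $\int|\nabla U|^2e^f$ are the energy minimizing maps for the metric $e^{2f/(n-2)}dx^2$. We use the following known results.
\begin{enumerate}
\item[(F1)] There is $\varepsilon_0(n,N)>0$ such that a minimizer is smooth near every interior point $x$ with $\limsup_{\rho\to0}\rho^{2-n}\int_{B(x,\rho)}|\nabla U|^2\leq\varepsilon_0$ \cite{SU}. Its singular set has locally finite $\mathcal H^{n-3}$ measure \cite{NV}.
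\item[(F2)] A sequence of minimizers with locally bounded energy subconverges strongly in $H^1_{loc}$ to a minimizer \cite{Luc}.
\item[(F3)] Let $N$ be simply connected, let $M$ be a ball of $\R^n$ or the sphere $\Sp$, and let $v\in H^1(M,\R^m)$ take values in the convex hull of $N$. There is $\hat v\in H^1(M,N)$ with $\int|\nabla\hat v|^2\leq C(n,N)\int|\nabla v|^2$ and $\hat v=v$ a.e.\ on $\{v\in N\}$. If $v$ has an $N$-valued trace, then $\hat v$ has the same trace \cite[Lemma 6.1 and proof of Theorem 6.2]{HL}.
\end{enumerate}
The constant $\varepsilon_0$ does not depend on $x$, because tangent maps minimize the Euclidean energy.

\subsection{An energy identity and a monotonicity formula}
We call an expander \emph{admissible} if it is minimizing or smooth, and $\int_{B_R}|\nabla U|^2$ grows at most polynomially in $R$. Struwe's monotonicity formula \cite{Str} holds in this class.

\begin{lemma}\label{mono}
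Let $U$ be admissible. For $\zeta\in C_c^\infty(\R^n)$ and $t>0$,
\begin{equation}\label{energy-id}
\frac d{dt}\int|\nabla u|^2\zeta=-2\int|\partial_tu|^2\zeta-2\int\langle\partial_tu,\nabla_{\nabla\zeta}u\rangle .
\end{equation}
For $x\in\R^n$ and $T>0$, the function $\Phi_{x,T}(t):=(T-t)\,(k_{T-t}*|\nabla u(t)|^2)(x)$ is non-increasing on $(0,T)$.
\end{lemma}

\begin{proof}
The weighted energy of $U$ is stationary under the domain variation generated by $e^{-f}X$, for each smooth compactly supported vector field $X$. Since $2t\partial_tu=-\nabla_xu$, where $\nabla_x$ is the derivative along the position vector, rescaling gives
\begin{equation}\label{stat}
\int|\nabla u|^2\dv X-2\langle\partial_iu,\partial_ju\rangle\partial_iX_j-2\langle\partial_tu,\nabla_Xu\rangle=0,\qquad t>0.
\end{equation}
On the other hand $\int|\nabla u|^2\zeta=t^{n/2-1}\int|\nabla U|^2(y)\zeta(\sqrt ty)\,dy$, and the derivative of this expression is $(2t)^{-1}\int|\nabla u|^2((n-2)\zeta+x\cdot\nabla\zeta)$. Hence \eqref{energy-id} is \eqref{stat} for $X=\zeta x/(2t)$.

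By the growth assumption, both identities extend to test functions with Gaussian decay. Let $\Gamma=k_{T-t}(\cdot-x)$, so that $\partial_t\Gamma=-\Delta\Gamma$ and $\nabla^2\Gamma=\Gamma^{-1}\nabla\Gamma\otimes\nabla\Gamma-\frac{\Gamma}{2(T-t)}\mathrm{Id}$. Taking $\zeta=\Gamma$ and $X=\nabla\Gamma$, we get
\[
\Phi_{x,T}'(t)=-2(T-t)\int|\partial_tu+\nabla_{\nabla\log\Gamma}u|^2\,\Gamma\leq0.\qedhere
\]
\end{proof}

\subsection{An $\varepsilon$-regularity lemma}
\begin{lemma}\label{eps}
There are $\sigma_0,C>0$, depending only on $n$ and $N$, such that the following holds for $0<\sigma\leq\sigma_0$.
\begin{enumerate}[(a)]
\item Let $u$ be a smooth solution of the flow on $Q_\rho(x,t)$. Assume that each time slice has mean oscillation at most $\sigma$ on each ball contained in $B(x,\rho)$. Then $\rho|\nabla u|+\rho^2|\partial_tu|\leq C\sigma$ at $(x,t)$.
\item Let $U$ be admissible, and assume that $\Phi_{y,T}(t/4)\leq\sigma^2$ for all $y\in B(x,\sqrt t)$ and $T\in[t/2,2t]$. Then $u$ is smooth near $(x,t)$, and $\sqrt t|\nabla u|+t|\partial_tu|\leq C\sigma$ at $(x,t)$.
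\end{enumerate}
\end{lemma}

\begin{proof}
Interior estimates for the heat equation show that
\begin{equation}\label{schauder}
|\nabla u|\leq2L\text{ on }Q_\ell,\quad \ell L\leq1\quad\Longrightarrow\quad|\nabla^2u|+|\partial_tu|\leq CL/\ell\text{ on }Q_{\ell/2}.
\end{equation}
For (a) we use the usual point selection. We may assume that the cylinder is $Q_1(0,0)$ and that $u$ is smooth on its closure. Let $d(y,s)=1-\max\{|y|,|s|^{1/2}\}$, and let $d|\nabla u|$ attain its maximum, which we may suppose positive, at $z=(y,s)$. Put $L=|\nabla u(z)|$ and $\ell=\min\{d(z)/2,1/L\}$. Then \eqref{schauder} applies on $Q_\ell(z)$. By Taylor's formula, there are $c,c'>0$ depending only on $n,N$ such that the mean oscillation of $u(s)$ on $B(y,c\ell)$ is at least $c'\ell L$. Hence $\ell L\leq\sigma/c'<1$ if $\sigma_0$ is small. This forces $\ell=d(z)/2$, so $\max d|\nabla u|\leq2\sigma/c'$. A second use of \eqref{schauder} bounds $\partial_tu$.

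For (b), let $y\in B(x,\sqrt t)$, $s\in[t/2,t]$ and $\rho^2\leq t$. By Lemma \ref{mono},
\[
\rho^{2-n}\int_{B(y,\rho)}|\nabla u(s)|^2\leq C\Phi_{y,s+\rho^2}(s)\leq C\sigma^2.
\]
After decreasing $\sigma_0$, (F1) shows that $u$ is smooth near $(y,s)$. The Poincar\'e inequality then allows us to apply (a) on $Q_{\sqrt{t/2}}(x,t)$.
\end{proof}

\subsection{Solutions with small range}
Let $u$ be a smooth solution of the flow on an open set, let $W:\R^n\to\R^m$ be smooth, and put $z=u-w$. We have
\[
|A(u)(\nabla u,\nabla u)-A(w)(\nabla w,\nabla w)|\leq C\left(|z||\nabla w|^2+|\nabla w||\nabla z|+|\nabla z|^2\right).
\]
When $|z|$ is small, the terms containing $\nabla z$ are absorbed by the term $-2|\nabla z|^2$ in the evolution of $|z|^2$. By \eqref{eq-w}, there are $0<\eta_0\leq\min\{\sigma_0,1/2\}$ and $C_1\geq1$, depending only on $n,N$, such that
\begin{equation}\label{key}
(\partial_t-\Delta)|u-w|^2\leq C_1|\nabla w|^2|u-w|^2+t^{-1}|\T W|(x/\sqrt t)\qquad\text{where }|u-w|\leq\eta_0.
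\end{equation}
In particular, for $q\in\R^m$, the function $|u-q|^2$ is subcaloric where $|u-q|\leq\eta_0$.

\begin{lemma}\label{small}
Let $B=B(x_0,2\rho)$ and $p\in N$. Let $u_j:B\times[0,\tau]\to N$ be continuous maps which solve the flow smoothly for $t>0$ and satisfy $|u_j-p|\leq\eta_0/2$. Assume that $u_j\to u$ and $u_j(\cdot,0)\to u_0$ almost everywhere. Then $u$ is smooth for $t>0$, and:
\begin{enumerate}[(a)]
\item $u(x,t)\to u_0(x)$ as $t\to0$, for almost every $x\in B(x_0,\rho)$;
\item if $u_0$ is continuous at $x_0$, then $u(x,t)\to u_0(x_0)$ as $(x,t)\to(x_0,0)$;
\item if $u_0$ is $C^{0,\alpha}$ near $x_0$, then $|u-u_0|+\sqrt t|\nabla u|\leq Ct^{\alpha/2}$ near $(x_0,0)$;
\item if $u_0$ is $C^2$ near $x_0$, then $|u-u_0|+\sqrt t|\nabla(u-u_0)|\leq Ct$ near $(x_0,0)$.
\end{enumerate}
\end{lemma}

Taking a constant sequence, we see that (c) and (d) apply to every smooth solution which is continuous up to $t=0$ near $x_0$.

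\begin{proof}
By Lemma \ref{eps}(a) and parabolic regularity, the convergence is locally smooth for $t>0$. Let $|q-p|\leq\eta_0/2$ and $x\in B(x_0,\rho)$. The function $|u_j-q|^2-k_t*(\one_B|u_j(\cdot,0)-q|^2)$ is subcaloric, is at most $1$, and vanishes at $t=0$. On $B(x,\rho)\times[0,\tau]$ it therefore lies below the caloric function $(y,t)\mapsto\rho^{-2}(|y-x|^2+2nt)$. Letting $j\to\infty$, we obtain
\[
|u(x,t)-q|^2\leq k_t*(\one_B|u_0-q|^2)(x)+2nt/\rho^2.
\]
The choice $q=u_0(x)$ at a Lebesgue point gives (a), and $q=u_0(x_0)$ gives (b). In case (c) we get $|u(y,s)-u_0(x)|\leq Ct^{\alpha/2}$ on $Q_{\sqrt t}(x,t)$, and Lemma \ref{eps}(a) bounds the gradient.

In case (d), $\nabla u$ is bounded near $(x_0,0)$ by (c), and hence so is $(\partial_t-\Delta)(u-u_0)$. The same barrier on a smaller ball, applied to the components of $\pm(u-u_0)$ minus $Ct$, gives $|u-u_0|\leq C't$. The interior gradient estimate for the heat equation on $Q_{\sqrt t}(x,t)$ ends the proof.
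\end{proof}

\section{A priori energy estimates for minimizing expanders}\label{sec-energy}

\subsection{Boundary values of finite energy}
The first estimate is a Pohozaev inequality. For a related identity for smooth expanders, see \cite{Der}.

\begin{lemma}\label{poho}
Let $\psi\in H^1(\Sp,N)$ and $E=\int_{\Sp}|\nabla\psi|^2$. Let $U$ minimize the weighted energy on $B_R$ with trace $\psi$. Then, for $0<\rho\leq R$,
\begin{equation}\label{poho-est}
\int_{B_\rho}|\nabla U|^2\leq E\Big(\frac{\rho^{n-2}}{n-2}+\rho^{n-3}\Big),\qquad\int_{\Sp}|U(\rho\,\cdot)-\psi|^2\leq\frac E{\rho^2}.
\end{equation}
\end{lemma}

\begin{proof}
Extend $U$ by $\psi$ outside $B_R$ and put $V(s,\theta)=U(e^s\theta)$. Define
\[
a=\int_{\Sp}|\partial_sV|^2,\quad b=\int_{\Sp}|\nabla_\theta V|^2,\quad\mu=e^{(n-2)s+e^{2s}/4},\quad\gamma=\frac{2\mu'}\mu=2(n-2)+e^{2s}.
\]
The weighted energy is a constant multiple of $\int(a+b)\mu\,ds$. Let $0\leq\xi\in C^\infty_c(\R)$. For small $\tau\geq0$, the map $V(s+\tau\xi(s),\theta)$ still equals $\psi$ for $s\geq\log R$, so it is a competitor. Changing variables and differentiating at $\tau=0^+$ gives
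\[
\int(a-b)\mu\xi'-(a+b)\mu'\xi\geq0,\qquad\text{that is,}\qquad\int(a-b)(\mu\xi)'-\gamma a\,\mu\xi\geq0.
\]
Let $I(s)=\int_s^\infty\gamma a$. We have shown that $b-a+I$ has a nonnegative distributional derivative. It equals $E$ for $s>\log R$, so $b-a+I\leq E$ almost everywhere.

It follows that $(\mu^2(I-E))'=\mu^2\gamma(I-E-a)\leq0$. If $I(s_0)>E$ for some $s_0$, then $a\geq I-E\geq c\mu^{-2}$ on $(-\infty,s_0)$ with $c>0$. This contradicts $\int_{-\infty}^{s_0}a\mu<\infty$. Hence $I\leq E$. Now the first estimate follows from $a+b\leq E+2a$ and $2e^s\leq\gamma$. The second follows from $e^{2s}\leq\gamma$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{finite}
For each $\psi\in H^1(\Sp,N)$ there is an admissible minimizing expander $U=U_\psi$ such that $u(t)\to\psi$ in $H^1_{loc}(\R^n)$ as $t\to0$. If $\psi$ is Lipschitz near a compact set $F\subset\R^n\setminus\{0\}$, then for some $\tau',C>0$ the map $u$ is smooth near $F\times(0,\tau']$, and on this set
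\begin{equation}\label{start}
|\nabla u|\leq C,\qquad|u-\psi|\leq C\sqrt t.
\end{equation}
\end{prop}

\begin{proof}
As $n\geq3$, the map $\psi$ belongs to $H^1(B_R)$, so a minimizer on $B_R$ with trace $\psi$ exists. By Lemma \ref{poho} and (F2), these minimizers subconverge as $R\to\infty$ to a minimizing expander which satisfies \eqref{poho-est} for all $\rho$. After rescaling, these estimates give $u(t)\to\psi$ in $L^2_{loc}$ and
\[
\int_{B_\rho}|\nabla u(t)|^2\leq\int_{B_\rho}|\nabla\psi|^2+E\rho^{n-3}\sqrt t.
\]
Thus the convergence is strong in $H^1_{loc}$. The same bound controls the tails of Gaussian integrals, so Lemma \ref{mono} yields
\begin{equation}\label{mono-0}
\Phi_{y,T}(t)\leq T\,(k_T*|\nabla\psi|^2)(y),\qquad0<t<T.
\end{equation}
For $y$ near $F$ and $T\leq1$, the right-hand side is at most $CT$. Lemma \ref{eps}(b) gives $|\nabla u|+\sqrt t|\partial_tu|\leq C$ near $F$ for small $t$. Integration in time gives \eqref{start}.
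\end{proof}

\subsection{Simply connected targets}
The second estimate does not involve the boundary values. It is the argument of \cite{HKL}, used at a scale on which the weight is almost constant.

\begin{lemma}\label{universal}
If $N$ is simply connected, every minimizing expander satisfies $\int_{B_R}|\nabla U|^2\leq C(n,N)R^{n+2}$ for all $R\geq1$.
\end{lemma}

\begin{proof}
Let $x\in B_R$, $\ell=1/R$ and $J(s)=\int_{B(x,s)}|\nabla U|^2$. The oscillation of $f$ on $B(x,\ell)$ is at most $2$. For almost every $s<\ell$, let $v$ be the $\R^m$-valued harmonic function on $B(x,s)$ with the same trace as $U$. Comparing $U$ with the map $\hat v$ of (F3), and expanding $v$ in spherical harmonics, we get
\[
J(s)\leq C\int_{B(x,s)}|\nabla v|^2\leq C\|U\|_{L^2(\partial B(x,s))}\|\nabla U\|_{L^2(\partial B(x,s))}\leq C\ell^{\frac{n-1}2}J'(s)^{\frac12}.
\]
If $J(\ell/2)>0$, then $(-1/J)'\geq c\ell^{1-n}$ on $(\ell/2,\ell)$. Therefore $J(\ell/2)\leq C\ell^{n-2}$. It remains to cover $B_R$ by $CR^{2n}$ balls of radius $\ell/2$.
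\end{proof}

\section{Construction of the first approximation}\label{sec-approx}

\subsection{Oscillations along geodesics}
We say that a smooth map $W:\R^n\to\R^m$ is \emph{asymptotic} to a Lipschitz map $\phi:\Sp\to N$ if $|W-\phi|+|\nabla W|+|\Delta_fW|=O(1/r)$ as $r\to\infty$. By \eqref{caloric}, $P\phi$ is asymptotic to $\phi$.

Fix a smooth map $\mathcal F:\R^m\times\R^m\to\R^m$ such that $\mathcal F(\cdot,0)=0$ and $\mathcal F(p,v)=\exp_pv-p$ for $p\in N$, $v\in T_pN$. One obtains such a map by projecting $p$ onto $N$, projecting $v$ onto $T_{\Pi(p)}N$, and cutting off in $p$.

\begin{lemma}\label{step}
Let $W$ be asymptotic to $\phi$. Let $V:\Sp\to\R^m$ be Lipschitz with $V(\theta)\in T_{\phi(\theta)}N$. For a Lipschitz function $g:\Sp\to[-1,1]$, put
\[
W^g=W+\mathcal F\big(P\phi,(Pg)(PV)\big).
\]
Then $W^g$ is asymptotic to $\exp_\phi(gV)$. There is a constant $C$ independent of $g$ such that, for $r\geq1$,
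\[
|W^g-\phi|\leq|V|+C/r,\qquad|\nabla W^g|\leq|V|+C/r,\qquad|\T W^g|\leq C/r.
\]
If $g\to0$ weakly$^*$ in $L^\infty(\Sp)$, then $W^g\to W$ in $C^2_{loc}(\R^n)$.
\end{lemma}

\begin{proof}
Let $h=Pg$, so that $|h|,|\nabla h|\leq1$. At the point $r\theta$, let $c(s)=\exp_{\phi(\theta)}(sV(\theta))$. The maps $P\phi$, $PV$ and $h$ are annihilated by $\Delta_f$. Hence the chain rule and \eqref{caloric}, applied to $\phi$ and $V$, give
\[
W^g=c(h)+O(1/r),\quad\nabla W^g=c'(h)\otimes\nabla h+O(1/r),\quad\Delta_fW^g=c''(h)|\nabla h|^2+O(1/r),
\]
uniformly in $g$. The three bounds follow, because $|c'|=|V|$ and $c''+A(c)(c',c')=0$. For fixed $g$ we have $|h-g|+|\nabla h|=O(1/r)$, which gives the asymptotics. Finally, if $g\to0$ weakly$^*$, then $Pg\to0$ pointwise with uniformly bounded derivatives of every order, hence in $C^2_{loc}$.
\end{proof}

\subsection{The iteration}
\begin{prop}\label{approx}
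Let $u_0:\Sp\to N$ be measurable, $\phi_0:\Sp\to N$ Lipschitz, and $G\subset\Sp$ open. Let $\eta,\delta\in(0,1]$, with $2\eta$ less than the injectivity radius of $N$. There are Lipschitz maps $\phi_j:\Sp\to N$, and maps $W_j$ asymptotic to $\phi_j$, with the following properties.
\begin{enumerate}[(a)]
\item $\phi_j=\phi_0$ outside $G$.
\item For a constant $\Lambda=\Lambda(n,N,\phi_0)$, all $j$ and all $r\geq1$,
\[
|\nabla W_j|\leq\eta+\Lambda r^{-1/2},\qquad|\T W_j|+|\nabla W_j|^2\,P\one_{\Sp\setminus G}\leq\Lambda r^{-1/2}.
\]
\item $W_j$ converges locally uniformly to a map $W$. We have $|W-P\phi_0|\leq\delta$ on $B_{1/\delta}$, and $W(r\theta)\to u_0(\theta)$ as $r\to\infty$ for almost every $\theta\in G$.
\item If $u_0$ is Lipschitz and $G=\Sp$, the last convergence is locally uniform on an open set of full measure.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\beta(y)=\max\{-1,\min\{1,2\sin y\}\}$ and $g_\lambda(\theta)=\beta(\lambda\theta_1)$. Denote by $\langle\cdot\rangle$ the mean over a period in $y$. Then $\langle\beta\rangle=0$ and $\langle\beta^2\rangle\geq2/3$. The coordinate $\theta_1$ has an absolutely continuous distribution on $\Sp$. Hence, for every bounded measurable $2\pi$-periodic function $\chi$,
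\begin{equation}\label{RL}
\chi(\lambda\theta_1)\to\langle\chi\rangle\quad\text{weakly$^*$ in $L^\infty(\Sp)$ as }\lambda\to\infty.
\end{equation}
Put $\omega=\delta(1+r)^{-1/2}$ and $W_0=P\phi_0$. Given $\phi_j$ and $W_j$, we choose a vector field $V_j$, a radius $R_j$ and a frequency $\lambda_j$, in this order. We then apply Lemma \ref{step} with $V=V_j$ and $g=g_{\lambda_j}$, and set
\[
\phi_{j+1}=\exp_{\phi_j}(gV_j),\qquad W_{j+1}=W_j^{g}.
\]

\emph{Choice of $V_j$.} Let $d$ be the Riemannian distance of $N$, let $D$ be its diameter, and put $d_j=d(\phi_j,u_0)$. Select measurably a vector $Y_j\in T_{\phi_j}N$ of length $\min\{d_j,\eta\}$ which points along a shortest geodesic from $\phi_j$ to $u_0$. Then $d(\exp_{\phi_j}(sY_j),u_0)\leq d_j-s|Y_j|$ for $|s|\leq1$. The square root is uniformly concave on $[0,2D]$, so there is $c=c(D)>0$ with
\[
\big\langle d(\exp_{\phi_j}(\beta Y_j),u_0)^{1/2}\big\rangle\leq d_j^{1/2}-c|Y_j|^2 .
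\]
Approximate $Y_j$ in $L^2(G)$ by maps in $C_c^\infty(G,\R^m)$ bounded by $\eta$, and project these orthogonally onto $T_{\phi_j}N$. We find a Lipschitz field $V_j$ along $\phi_j$, compactly supported in $G$, such that $|V_j|\leq\eta$, $\int_G|V_j-Y_j|^2\leq2^{-j}$ and
\begin{equation}\label{mean}
\int_G\big\langle d(\exp_{\phi_j}(\beta V_j),u_0)^{1/2}\big\rangle<\int_Gd_j^{1/2}-c\int_G|Y_j|^2+2^{-j}.
\end{equation}

\emph{Choice of $R_j$.} On the cone over the support of $V_j$ we have $P\one_{\Sp\setminus G}=O(1/r)$. By Lemma \ref{step} there is $R_j\geq1/\delta$, with $R_j\geq R_{j-1}+1$ if $j\geq1$, such that the following holds for $r\geq R_j$ and for every value of $\lambda_j$:
\begin{equation}\label{outer}
\begin{gathered}
|W_{j+1}-\phi_j|\leq|V_j|+\omega/2,\qquad|\nabla W_{j+1}|\leq\eta+\omega/2,\\
|\T W_{j+1}|+|\nabla W_{j+1}|\,P\one_{\Sp\setminus G}\leq\omega/2.
\end{gathered}
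\end{equation}

\emph{Choice of $\lambda_j$.} The function $d(\exp_{\phi_j}(sV_j),u_0)^{1/2}$ is continuous in $s\in[-1,1]$, uniformly in $\theta$. It is therefore a uniform limit of finite sums of products of a bounded function of $\theta$ and a bounded function of $s$. By \eqref{RL}, $\int_Gd_{j+1}^{1/2}$ tends to the left-hand side of \eqref{mean} as $\lambda_j\to\infty$. Using also the last part of Lemma \ref{step}, we take $\lambda_j$ so large that
\begin{gather}
\int_Gd_{j+1}^{1/2}\leq\int_Gd_j^{1/2}-c\int_G|Y_j|^2+2^{-j},\label{decrease}\\
|W_{j+1}-W_j|+|\nabla W_{j+1}-\nabla W_j|+|\T W_{j+1}-\T W_j|\leq2^{-j-2}\omega\quad\text{on }B_{R_j}.\label{inner}
\end{gather}

\emph{Proof of (a), (b), (c).} Property (a) is clear. Property (b) holds for $W_0$ by \eqref{caloric}. Let $j\geq1$. At a point with $r<R_0$, compare $W_j$ with $W_0$ by means of \eqref{inner}. At any other point, let $i<j$ be the largest index with $R_i\leq r$. Compare $W_j$ with $W_{i+1}$ by means of \eqref{inner}, and apply \eqref{outer} to $W_{i+1}$. In both cases the errors add up to at most $\omega/2$, and (b) follows.

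In the same way, $W_j$ converges locally uniformly to a map $W$ with $|W-W_0|\leq\omega$ on $B_{R_0}$ and
\begin{equation}\label{layer}
|W-\phi_j|\leq|V_j|+\omega\qquad\text{for }R_j\leq r<R_{j+1}.
\end{equation}
Summing \eqref{decrease} gives $\sum_j\int_G|Y_j|^2<\infty$, and hence $\sum_j\int_G|V_j|^2<\infty$. So $d_j\to0$ and $V_j\to0$ almost everywhere in $G$, and \eqref{layer} proves (c).

\emph{Proof of (d).} In this case $Y_j$ is locally Lipschitz on $\{d_j<2\eta\}$. Interpolating with a cut-off function in the approximation of $Y_j$, we may require that $V_j=Y_j$ on $\{d_j\leq\eta\}$. Let $O_j$ be the interior of $\{d_j=0\}$. Then $V_j=0$ on $O_j$, and $O_{j+1}$ contains both $O_j$ and $\{d_j<\eta\}\cap\{\sin(\lambda_j\theta_1)>1/2\}$. By \eqref{RL} we may also require, when choosing $\lambda_j$, that
\[
|O_{j+1}\setminus O_j|\geq\tfrac14\,|\{d_j<\eta\}\setminus O_j|.
\]
The left-hand side tends to $0$, and so does $|\{d_j\geq\eta\}|$. Hence $\bigcup O_j$ has full measure. By \eqref{layer}, $|W(r\theta)-u_0(\theta)|\leq\omega$ for $\theta\in O_j$ and $r\geq R_j$.
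\end{proof}

\section{A pseudolocality theorem for minimizing expanders}\label{sec-pseudo}

The point of the next theorem is that its conclusion does not depend on the time $\tau'$ in the last assumption.

\begin{theo}\label{pseudo}
There are $\eta_1,C_2>0$, depending only on $n$ and $N$, such that for all $0<\eta\leq\eta_1$, $\Lambda\geq1$ and $0<\rho\leq1/8$ there is $\tau_0=\tau_0(n,N,\eta,\Lambda,\rho)\in(0,1/16]$ with the following property.

Let $W:\R^n\to\R^m$ be smooth and $b:\Sp\to[0,\eta^2]$ measurable, with
\begin{equation}\label{hyp-W}
|\nabla W|\leq\eta+\Lambda r^{-1/2},\qquad|\T W|+|\nabla W|^2Pb\leq\Lambda r^{-1/2}\qquad\text{for }r\geq1.
\end{equation}
Let $0<\tau\leq\tau_0$ and let $U$ be a minimizing expander with
\begin{equation}\label{hyp-E}
\int_{B_R}|\nabla U|^2\leq\Lambda R^{n+2}\qquad\text{for }R\geq\tau^{-1/2}.
\end{equation}
Let $\theta_0\in\Sp$ and assume that, for some $\tau'>0$,
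\begin{equation}\label{hyp-0}
u\text{ is smooth and }|u-w|^2\leq k_t*b+t^{1/4}\quad\text{on }B(\theta_0,4\rho)\times(0,\tau'].
\end{equation}
Then $u$ is smooth on $B(\theta_0,2\rho)\times(0,\tau]$, and on this set
\[
|u-w|^2\leq k_t*b+C_2\Lambda t^{1/4}\leq4\eta^2,\qquad\sqrt t|\nabla u|\leq C_2\eta.
\]
\end{theo}

\begin{proof}
In this proof $C$ and $c$ depend only on $n$ and $N$. We decrease $\eta_1$ and $\tau_0$ finitely many times, with the dependence allowed in the statement.

\emph{Step 1: estimates for $w$.} Let $|x|\geq1/4$ and $t\leq\tau_0$. Then $|x|/\sqrt t\geq1$ and $(|x|/\sqrt t)^{-1/2}\leq2t^{1/4}$. If $\tau_0$ is small, \eqref{hyp-W} and \eqref{eq-w} give
\begin{equation}\label{w-space}
\sqrt t|\nabla w|\leq2\eta,\qquad t|(\partial_t-\Delta)w|\leq C\eta.
\end{equation}
Integrate $w$ against a bump function of unit mass at scale $\sqrt t$ around a point $x$ with $|x|\geq1/2$. By \eqref{w-space}, for times in $[t,2t]$, the result is within $C\eta$ of $w(x,\cdot)$ and its time derivative is at most $C\eta/t$. Thus
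\begin{equation}\label{w-time}
|w(x,s)-w(x,t)|\leq C\eta\qquad\text{for }|x|\geq1/2,\quad t\leq s\leq2t\leq\tau_0.
\end{equation}
Put $v=|u-w|^2-k_t*b$ and $M=2C_1\Lambda$, and assume $4C_1\eta_1^2\leq1/8$. At every point of $B(\theta_0,4\rho)\times(0,\tau]$ where $u$ is smooth and $|u-w|\leq\eta_0$, the inequalities \eqref{key}, \eqref{hyp-W} and \eqref{w-space} give
\begin{equation}\label{ineq-v}
(\partial_t-\Delta)v\leq\frac{v_+}{8t}+Mt^{-3/4}.
\end{equation}

\emph{Step 2: the induction.} Define
\[
\varrho(t)=4\rho-12t^{1/4},\qquad\kappa(t)=8M+12nt^{1/4}.
\]
We take $\tau_0$ so small that $\varrho(\tau_0)\geq2\rho$ and $\kappa(\tau_0)\tau_0^{1/4}\leq3\eta^2$. Consider the statement
\[
H(t):\qquad u\text{ is smooth and }v(x,s)\leq\kappa(t)s^{1/4}\quad\text{for }(x,s)\in B(\theta_0,\varrho(t))\times(0,t].
\]
It implies $|u-w|\leq2\eta$ on the same set. By \eqref{hyp-0}, $H(2^{-i}\tau)$ holds for all large $i$. We now assume $H(t)$ with $2t\leq\tau$, and prove $H(2t)$. Put $\ell=t^{1/4}$. Since $12(2^{1/4}-1)>2$, we have
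\begin{equation}\label{gaps}
\varrho(2t)<\varrho(t)-2\ell,\qquad\kappa(2t)>\kappa(t)+2n\ell.
\end{equation}

\emph{Step 3: regularity up to time $2t$.} By $H(t)$ and \eqref{w-space}, for times in $[t/8,t]$ the oscillation of $u$ is at most $C\eta$ on each ball of radius at most $\sqrt t$ contained in $B(\theta_0,\varrho(t))$. Lemma \ref{eps}(a), on cylinders of radius $\sqrt{t/8}$, gives
\begin{equation}\label{near}
|\nabla u|^2\leq C\eta^2/t\qquad\text{on }B(\theta_0,\varrho(t)-\sqrt t)\times[t/4,t/2].
\end{equation}
Rescaling \eqref{hyp-E} gives
\begin{equation}\label{far}
\int_{B_R}|\nabla u(s')|^2\leq16\Lambda t^{-2}R^{n+2}\qquad\text{for }R\geq1,\quad s'\in[t/4,t/2].
\end{equation}
Let $x\in B(\theta_0,\varrho(t)-\ell)$, $s\in[t,2t]$, $y\in B(x,\sqrt s)$ and $T\in[s/2,2s]$. Then $T-s/4\in[t/4,4t]$. If $\tau_0$ is small, the ball $B(y,\ell/2)$ is contained in the ball of \eqref{near}. We use \eqref{near} on $B(y,\ell/2)$, and \eqref{far} outside it. Since $\ell^2/t=t^{-1/2}$, we obtain
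\[
\Phi_{y,T}(s/4)\leq C\eta^2+C\Lambda t^{-1-n/2}e^{-c/\sqrt t}\leq(C+1)\eta^2
\]
for $\tau_0$ small. By Lemma \ref{eps}(b), $u$ is smooth and
\begin{equation}\label{grad}
\sqrt s|\nabla u|+s|\partial_su|\leq C\eta\qquad\text{on }B(\theta_0,\varrho(t)-\ell)\times[t,2t].
\end{equation}
Together with $H(t)$ and \eqref{w-time}, this gives $|u-w|\leq C\eta\leq\eta_0$ on that set, if $\eta_1$ is small. Hence \eqref{ineq-v} holds there, and $v\leq1$.

\emph{Step 4: recovering the bound on $v$.} Fix $x\in B(\theta_0,\varrho(2t))$. By \eqref{gaps}, the cylinder $\overline B(x,\ell)\times[t,2t]$ lies in the set of \eqref{grad}. On this cylinder consider
\[
\bar v(y,s)=\kappa(t)s^{1/4}+\Big(\frac st\Big)^{1/4}\frac{|y-x|^2+2n(s-t)}{\ell^2}.
\]
Since $\kappa(t)\geq8M$, we have $(\partial_s-\Delta)\bar v=\bar v/(4s)\geq\bar v/(8s)+Ms^{-3/4}$. Moreover $\bar v\geq v$ at $s=t$ by $H(t)$, and $\bar v\geq1\geq v$ on the lateral boundary. The comparison principle and \eqref{gaps} give
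\[
v(x,s)\leq\bar v(x,s)\leq(\kappa(t)+2n\ell)s^{1/4}\leq\kappa(2t)s^{1/4},\qquad s\in[t,2t].
\]
This proves $H(2t)$.

By induction, $H(\tau)$ holds, and \eqref{grad} holds for $t=2^{-i}\tau$ and all $i\geq1$. As $\kappa(\tau)\leq C\Lambda$, the theorem follows after a last decrease of $\tau_0$.
\end{proof}

We shall check \eqref{hyp-0} in the following way.

\begin{lemma}\label{check}
Let $U=U_\psi$ and let $W$ be asymptotic to $\phi$. If $\psi$ is Lipschitz and $|\psi-\phi|^2\leq b$ on a neighbourhood of $\overline B(\theta_0,4\rho)$, then \eqref{hyp-0} holds for some $\tau'>0$.
\end{lemma}

\begin{proof}
The function $|\psi-\phi|^2$ is Lipschitz near the closed ball, and $b\geq0$. By \eqref{start}, on this ball and for small $t$,
\[
|u-w|^2\leq|\psi-\phi|^2+C\sqrt t\leq k_t*b+C'\sqrt t\leq k_t*b+t^{1/4}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{smooth}}\label{sec-proof}

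Fix $0<\eta\leq\min\{\eta_1,\eta_0/4,1/C_2\}$ such that $2\eta$ is less than the injectivity radius of $N$ and $\Pi$ is smooth on the $\eta$-neighbourhood of $N$. Note that $|\Pi(y)-p|\leq2|y-p|$ for $p\in N$ and $y$ in this neighbourhood.

\begin{proof}[Proof of Theorem \ref{main}]
If $u_0$ is Lipschitz, we take $U=U_{u_0}$. Then (i), (ii) and (iii) follow from Proposition \ref{finite}, Lemma \ref{small} and (F1). Property (iv) follows from Proposition \ref{finite}, from \eqref{energy-id} applied to $\zeta^2$, and from Young's inequality. It remains to prove (i)--(iii) in general.

We shall choose an open set $\Omega\subset\Sp$, with boundary of measure zero, which contains all the points of $K$ at which $u_0$ is continuous. We shall also choose a Lipschitz map $\phi_0$. Put $G=\Sp\setminus\overline\Omega$, and let $\phi_j,W_j,W$ be given by Proposition \ref{approx}, for any $\delta\in(0,1]$. The aim of the first two steps is to find maps $\psi_j\in H^1(\Sp,N)$ such that, with $U_j=U_{\psi_j}$:
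\begin{enumerate}
\item[(P1)] each point of $G$ has a neighbourhood on which $\psi_j=\phi_j$ for all large $j$;
\item[(P2)] $\psi_j\to u_0$ a.e.\ in $\Omega$, and each point of $\Omega$ has a neighbourhood on which, for all large $j$, $\psi_j$ is Lipschitz and within distance $\eta$ of a fixed point of $N$;
\item[(P3)] $\int_{B_R}|\nabla U_j|^2\leq CR^{n+2}$ for all $R\geq1$, with $C$ independent of $j$.
\end{enumerate}

\emph{Step 1: the case (H1).} By smoothing a continuous extension of $u_0|_K$, we find a smooth map $\phi_0:\Sp\to N$ with $|u_0-\phi_0|<\eta/4$ on $K$. Since $u_0$ is continuous at each point of $K$, this inequality holds on a finite union $\Omega$ of open balls which covers $K$. Choose $z_j\in C_c^\infty(\Omega,\R^m)$ with $|z_j|\leq\eta/4$ and $z_j\to u_0-\phi_0$ a.e.\ in $\Omega$. Put $\psi_j=\Pi(\phi_j+z_j)$. These maps are Lipschitz on $\Sp$, and $|\psi_j-\phi_j|\leq\frac\eta2\one_\Omega$. As $\phi_j=\phi_0$ on $\Omega$, (P1) and (P2) hold.

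To prove (P3), let $b=\eta^2\one_\Omega$ and $\rho=1/8$. By Proposition \ref{approx}(b), all the maps $W_j$ satisfy \eqref{hyp-W} with the same constant $\Lambda$, which we take larger than $2\cdot3^n|\Sp|$. By Lemma \ref{check}, the pair $U_j,W_j$ satisfies \eqref{hyp-0} at every $\theta_0\in\Sp$. Let $\tau_0$ be given by Theorem \ref{pseudo} and put $R_*=2\tau_0^{-1/2}$.

Let $L_j$ be the smallest number $L\geq R_*$ such that $U_j$ is smooth and $|\nabla U_j|\leq1$ on $\{r>L\}$. It is finite by \eqref{start}. If $R\geq L_j/2$, the map $U_j(3R\,\cdot)$ has energy at most $|\Sp|(3R)^2$ on $\Sp$. Lemma \ref{poho} then gives
\begin{equation}\label{boot}
\int_{B_R}|\nabla U_j|^2\leq2|\Sp|(3R)^n\leq\Lambda R^{n}\qquad\text{for }R\geq L_j/2.
\end{equation}
So \eqref{hyp-E} holds with $\tau=4/L_j^2\leq\tau_0$. Theorem \ref{pseudo}, applied at every $\theta_0$, shows that $U_j$ is smooth and $|\nabla U_j|\leq C_2\eta\leq1$ for $r\geq L_j/2$. By the minimality of $L_j$, this forces $L_j=R_*$. Now \eqref{boot} gives (P3). We have also obtained
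\begin{equation}\label{exterior}
|\nabla U_j|\leq C_2\eta,\qquad|U_j-W_j|^2\leq\eta^2P\one_\Omega+C_2\Lambda r^{-1/2}\qquad\text{for }r\geq R_*/2.
\end{equation}

\emph{Step 2: the case (H2).} We may assume $K\neq\emptyset$. Let $O$ be the set of points of $\Sp$ with a neighbourhood whose image under $u_0$ has diameter less than $\eta/2$ in $\R^m$. It is open and contains all points of continuity, so $K\setminus O$ has measure zero. Let $h=\dist(\cdot,\Sp\setminus O)$, or $h=1$ if $O=\Sp$. For different values of $c>0$, the sets $\{\dist(\cdot,K)=ch\}$ intersect only in $K\setminus O$. One of them therefore has measure zero. For this value of $c$, the open set
\[
\Omega=\{\dist(\cdot,K)<ch\}
\]
has boundary of measure zero, and $K\cap O\subset\Omega\subset O$. Let $\phi_0$ be constant.

Exhaust $\Omega$ and $G$ by the interiors of increasing compact subsets $F_j$ and $F_j'$. Let $\bar u_j$ be a mollification of $u_0$ at a scale which tends to $0$, and is so small that $\dist(\bar u_j,N)\leq\eta/2$ on $F_j$. Put $\psi_j=\Pi(\bar u_j)$ on $F_j$ and $\psi_j=\phi_j$ on $F_j'$. Extend this Lipschitz map to a Lipschitz map from $\Sp$ to the convex hull of $N$, and apply (F3). The result is a map $\psi_j\in H^1(\Sp,N)$ with the prescribed values on $F_j\cup F'_j$. Then (P1) holds, and (P2) holds near $\theta_0\in\Omega$ with the point $u_0(\theta_0)$. Property (P3) is Lemma \ref{universal}.

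\emph{Step 3: passage to the limit.} By (P3) and (F2), a subsequence of $U_j$ converges in $H^1_{loc}$ and almost everywhere to a minimizing expander $U$. Property (i) follows from (F1) and, under (H1), from the gradient bound in \eqref{exterior}. We increase $\Lambda$ so that it exceeds the constants in (P3) and in Proposition \ref{approx}(b).

Let $\theta_0\in G$. By (P1) and Lemma \ref{check}, Theorem \ref{pseudo} applies to $U_j$ and $W_j$ for large $j$, with $b=0$, and with $\rho$ and $\tau=\tau_0$ independent of $j$. In the limit, $U$ is Lipschitz, hence smooth, and $|U-W|^2\leq Cr^{-1/2}$ on a truncated cone around $\theta_0$. By Proposition \ref{approx}(c), $U(r\theta)\to u_0(\theta)$ for almost every $\theta\in G$.

Let $\theta_0\in\Omega$, and let $p\in N$ be the point given by (P2). By Lemma \ref{check}, Theorem \ref{pseudo} applies to $U_j$ and the constant map $p$, with $b=\eta^2$. Thus, for large $j$, the map $u_j$ is smooth and $|u_j-p|\leq2\eta\leq\eta_0/2$ on a cylinder $B(\theta_0,2\rho)\times(0,\tau_0]$ which does not depend on $j$. By \eqref{start}, it is continuous up to $t=0$, with initial value $\psi_j$. So Lemma \ref{small} applies. Recall that, for $t=r^{-2}$,
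\[
U(r\theta)=u(\theta,t),\qquad|\nabla U|(r\theta)=\sqrt t\,|\nabla u|(\theta,t).
\]
Parts (b), (c) and (d) of that lemma give (iii). Part (a) gives $U(r\theta)\to u_0(\theta)$ for almost every $\theta\in\Omega$. Since $\Omega\cup G$ has full measure, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Decrease $\eta$ so that $C_2\eta\leq\varepsilon$. Carry out Steps 1 and 3 above with $K=\Omega=\emptyset$ and $\phi_0\equiv p$. Write $U^\delta$ and $W^\delta$ for the maps obtained with the parameter $\delta$. Each $U^\delta$ is a minimizing expander satisfying (ii). The constants $\Lambda$ and $R_*$ of Step 1 do not depend on $\delta$. Passing to the limit in \eqref{boot} and \eqref{exterior}, we get
\begin{equation}\label{delta}
\int_{B_r}|\nabla U^\delta|^2\leq\Lambda r^n,\quad|\nabla U^\delta|\leq\varepsilon,\quad|U^\delta-W^\delta|^2\leq C_2\Lambda r^{-1/2}\qquad\text{for }r>R_*/2.
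\end{equation}

Along a sequence $\delta\to0$, the maps $U^\delta$ converge strongly in $H^1_{loc}$ to a minimizing expander $U^0$. Since $W^\delta\to p$ locally uniformly, $U^0$ is smooth near infinity and tends uniformly to $p$ there. Lemma \ref{small}(d) gives $|\nabla U^0|\leq Cr^{-2}$. Hence the energy of $U^0(R\,\cdot)$ on $\Sp$ tends to $0$ as $R\to\infty$, and Lemma \ref{poho} shows that $U^0\equiv p$.

By the strong convergence and the first bound in \eqref{delta}, the quantity $\Phi_{y,T}(1/4)$ associated with $U^\delta$ tends to $0$, uniformly for $y\in B_{R_*+1}$ and $T\in[1/2,2]$. By Lemma \ref{eps}(b), $U^\delta$ is eventually smooth on $B_{R_*}$, and $U^\delta\to p$ in $C^1(B_{R_*})$. Together with \eqref{delta}, this proves the first assertion for some small $\delta$.

If $u_0$ is Lipschitz, \eqref{delta} and Proposition \ref{approx}(d) show that $u^\delta$ is continuous up to $t=0$ on an open cone of full measure. Lemma \ref{small}(c) gives the rate.
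\end{proof}

\section{Topological obstructions: proof of Theorem \ref{sharp}}\label{sec-sharp}

\begin{proof}[Proof of (a) and (b)]
Let $l=1$ in case (a) and $l=2$ in case (b). Let $\gamma:\mathbb S^l\to N$ be smooth and not homotopic to a constant. For $(y,z)\in\R^{l+1}\times\R^{n-l-1}$ with $y\neq0$, put $u_0(y,z)=\gamma(y/|y|)$, and give $u_0$ any constant value on $\{y=0\}$.

Suppose that $U$ satisfies (iii) with $K=\Sp$, and fix $z$. By the compactness of $\mathbb S^l\times\{0\}$, the maps $\theta\mapsto U(R\theta,z)$ on $\mathbb S^l$ are smooth for large $R$ and converge uniformly to $\gamma$. So $U$ has a singular point on $\R^{l+1}\times\{z\}$. The singular set thus projects onto $\R^{n-l-1}$, and has positive $\mathcal H^{n-l-1}$ measure. For $l=2$ this is (b). For $l=1$ it is incompatible with (i).
\end{proof}

\begin{proof}[Proof of (c)]
Let $\gamma:\R^l\to N$ be a smooth map, equal to $p$ outside the unit ball, which represents a nonzero element of $\pi_l(N,p)$. Write $x=(y,z)\in\R^l\times\R^{n-l}$. For $0<\delta<1/2$, define $u_0(y,z)=\gamma(y/\delta)$ on $\Sp$. The same formula extends this map to the unit ball, so it is homotopic to a constant. Its $0$-homogeneous extension equals $p$ where $|y|\geq\delta|x|$, and
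\[
\int_{\Sp}|\nabla u_0|^2\leq C\delta^{l-2}\leq C\delta.
\]
Here and below, $C$ and $c$ do not depend on $\delta$.

Suppose that $U$ is a smooth expander which converges uniformly to $u_0$ at infinity. By Lemma \ref{small}(c) and (d), the function $|x||\nabla u|$ is bounded, and $\nabla u(t)\to\nabla u_0$ pointwise away from the origin. So $U$ is admissible, and \eqref{mono-0} holds with $\psi=u_0$, by Lemma \ref{mono} and dominated convergence.

Let $x\in\R^l\times\{0\}$. Every $\xi$ in the support of $\nabla u_0$ satisfies $x\cdot\xi\leq|x||\xi|/2$, and hence $|x-\xi|^2\geq(|x|^2+|\xi|^2)/2$. For $x'\in B(x,1)$ and $T\in[1/2,2]$, it follows that
\[
\Phi_{x',T}(1/4)\leq Ce^{-2c|x|^2}\int|\nabla u_0|^2(\xi)\,e^{-2c|\xi|^2}d\xi\leq C\delta e^{-2c|x|^2}.
\]
If $\delta$ is small, Lemma \ref{eps}(b) gives $|\nabla U(x)|\leq C\sqrt\delta\,e^{-c|x|^2}$. Integrating along rays from infinity, we get $|U-p|\leq C\sqrt\delta$ on $\R^l\times\{0\}$.

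Now compactify the half-space $\R^l\times[0,\infty)\times\{0\}\subset\R^n$ by adding the hemisphere at infinity. The result is a closed $(l+1)$-ball, to which $U$ extends continuously. On the hemisphere, parametrized by $y$, the extension is $\gamma(y/\delta)$. On the flat part of the boundary it takes values in a small convex ball around $p$, provided $\delta$ is small. The boundary map therefore represents the class of $\gamma$, and cannot extend to the ball. This contradiction proves (c).
\end{proof}

\end{document}
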